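\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=1.1in,vmargin=1.03in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\interior}{\mathring M}
\newcommand{\ghat}{\widehat g}
\newcommand{\gstar}{g_*}
\newcommand{\dhat}{\hat d}
\newcommand{\Lhat}{\widehat{\mathcal L}}
\newcommand{\Lstar}{\mathcal L_*}

\title[Warped splitting without conformal completeness]
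{Spectral Warped Product Splitting without Conformal Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\geq3$. We prove that a complete $n$-manifold with nonnegative spectral Ricci curvature at the coefficient $(n-1)/(n-2)$ and with two ends of infinite volume is a warped product with compact fiber. Nothing is assumed about its positive supersolutions. If a supersolution $u$ has a weighted minimizing line, we prove warped splitting as soon as $u^{-(n-3)/(n-2)}$ is nonintegrable on both halves of that one line. These results remove the hypothesis of Sun, Wang and Zhu that $u^{-2(n-3)/(n-2)}g$ be complete, and examples show that both are sharp. We also prove a boundary version and a finiteness theorem for ends. As an application, a complete two-sided $\frac{n-2}{n}$-stable minimal hypersurface in $\R^{n+1}$ has one end or is a catenoid. This answers a question of Cheng and Zhou in all dimensions.
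\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

By the theorem of Cheeger and Gromoll \cite{CG71}, a complete manifold of nonnegative Ricci curvature that contains a line is a Riemannian product. This applies in particular to manifolds with two ends. We study what remains of this rigidity when the Ricci curvature is nonnegative only in a spectral sense.

All manifolds are smooth and connected, of dimension $n\geq3$. Let $\rho(x)$ be the least eigenvalue of $\Ric_g$ at $x$. For $\gamma>0$ put
\[
 L_\gamma=-\gamma\Delta+\rho,\qquad
 Q_\gamma(\varphi)=\int_M\bigl(\gamma|\nabla\varphi|^2+\rho\varphi^2\bigr)\,dV_g .
\]
A \emph{supersolution} of $L_\gamma$ is a positive function $u\in C^{2,\alpha}_{\rm loc}(M)$ with $L_\gamma u\geq0$. On a noncompact manifold without boundary, complete or not, a supersolution exists if and only if $Q_\gamma\geq0$ on $C_c^\infty(M)$; see \cite{FCS80} and \cite[Section~2]{SWZ26}.

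For $\gamma<4/(n-1)$, Antonelli--Pozzetta--Xu \cite{APX24} and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR25} showed that a complete manifold with $Q_\gamma\geq0$ and two ends is a product. Hong--Wang \cite{HW26} gave a Busemann function proof, starting from a weighted minimizing line. For $n=3$ and $\gamma=2$ one gets a warped product instead, by Sun--Wang--Zhu \cite{SWZ26} and Mannella--Pozzetta \cite{MP26}. Both papers show that this fails at $\gamma=4/(n-1)$ when $n\geq4$.

For $n\geq4$ and $4/(n-1)\leq\gamma\leq(n-1)/(n-2)$, the splitting theorems known to us restrict the potential or the supersolution at infinity. Li--Wang \cite{LW06} treat two nonparabolic ends under growth and completeness conditions on the weight of a Poincar\'e inequality; see also Cheng--Zhou \cite{CZ09}. In \cite{CMMR25} the Ricci curvature is nonnegative outside a compact set, or a supersolution has controlled growth.

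The closest result is that of \cite{SWZ26}, whose notation we keep:
\[
 m=n-1,\qquad \beta=\frac{n-1}{n-2},\qquad \theta=\frac{n-3}{n-2},\qquad
 \ghat=u^{2\beta}g,\qquad \gstar=u^{-2\theta}g .
\]
Let $\dhat$ be the length distance of $\ghat$, which may be incomplete. A \emph{weighted minimizing line} or \emph{ray} is a curve of unit $g$-speed on $\R$ or $[0,\infty)$ whose compact subarcs realize $\dhat$. Theorem~1.1 of \cite{SWZ26} gives a warped splitting along such a line when $u$ is a supersolution of $L_\beta$ and \emph{$\gstar$ is complete}. That paper also shows that this hypothesis cannot simply be deleted.

Our first theorem needs the hypothesis only along the given line.

\begin{theorem}[Splitting along a line]\label{thm:line}
Let $(M^n,g)$ be complete and without boundary, and let $u$ be a supersolution of $L_\beta$. Suppose that a weighted minimizing line $\sigma$ satisfies
\begin{equation}\label{eq:line}
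 \int_{-\infty}^0u(\sigma(s))^{-\theta}\,ds=\int_0^\infty u(\sigma(s))^{-\theta}\,ds=\infty .
\end{equation}
Then there are a complete manifold $(\Sigma,h)$, a smooth function $a>0$ and a constant $C>0$ such that
\begin{equation}\label{eq:split}
 (M,g)\cong(\R\times\Sigma,\,dt^2+a(t)^2h),\qquad u=Ca(t)^{-(n-2)},
\end{equation}
and $\sigma(t)=(t,x_0)$ for some $x_0\in\Sigma$. For every $t$,
\begin{equation}\label{eq:curv}
 \rho=\Ric_g(\partial_t,\partial_t)=-m\frac{a''}a=\beta\frac{\Delta u}u,\qquad
 \Ric_h\geq(n-2)\bigl((a')^2-aa''\bigr)h .
\end{equation}
Moreover, $\gstar$ is complete.
\end{theorem}

Weighted rays are proper, so completeness of $\gstar$ implies \eqref{eq:line}. Condition \eqref{eq:line} also holds whenever $u$ is bounded on $\sigma$, or $\sigma$ has finite $\ghat$-length, with no information on $u$ elsewhere. The statement is analogous to Galloway's Lorentzian splitting theorem \cite{Gal89}, in which only the line is assumed complete.

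Our second theorem makes no assumption on $u$. We say that $M$ has \emph{two ends of infinite volume} if the complement of some compact set has at least two components of infinite volume.

\begin{theorem}[Two ends of infinite volume]\label{thm:ends}
Let $(M^n,g)$ be complete and without boundary, with $Q_\beta\geq0$ and two ends of infinite volume. Then $L_\beta$ has a unique supersolution $u$ up to scaling, and \eqref{eq:split} and \eqref{eq:curv} hold with $\Sigma$ compact. Moreover, $\gstar$ is complete.
\end{theorem}

Conversely, every warped product obeying the inequality in \eqref{eq:curv} has $Q_\beta\geq0$, so this is a classification. Nonparabolic ends have infinite volume. Hence Theorem~\ref{thm:ends} also gives the warped splitting of \cite{LW06} for two nonparabolic ends, with no growth, completeness or sign condition on the weight. Below $\beta$ the warping disappears.

\begin{corollary}[Smaller coefficients]\label{cor:gamma}
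Let $0<\gamma<\beta$, let $(M^n,g)$ be complete and without boundary, and let $v$ be a supersolution of $L_\gamma$. Suppose that $M$ has two ends of infinite volume, or that $v^{-\gamma(n-3)/(n-1)}$ is nonintegrable on both halves of a line minimizing $\int v^\gamma ds$. Then $v$ is constant, $\Ric_g\geq0$, and $M$ is a Riemannian product $\R\times\Sigma$.
\end{corollary}

The next result extends \cite[Theorem~1.3]{SWZ26}, where the boundary is compact and connected and $\gstar$ is complete. For product splitting with several boundary components and $\gamma<\beta$, see \cite{ALS26}.

\begin{theorem}[Splitting from the boundary]\label{thm:boundary}
Let $(M^n,g)$ be complete, with boundary $B\neq\varnothing$, inward unit normal $\nu$, and $H=\operatorname{div}_B\nu$. Let $u$ be a supersolution of $L_\beta$ up to the boundary, with
\[
 q_B:=H+\beta\,\nu(\log u)\leq0\quad\text{on }B .
\]
Assume one of the following.
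\begin{enumerate}
\item[(i)] $B$ is compact and $M$ has infinite volume.
\item[(ii)] Some weighted minimizing ray $\sigma$ starting on $B$ satisfies $\dhat(B,\sigma(s))=\dhat(\sigma(0),\sigma(s))$ for all $s$, and $\int_0^\infty u(\sigma(s))^{-\theta}ds=\infty$.
\end{enumerate}
Then $B$ is connected, $q_B=0$, and \eqref{eq:split} and \eqref{eq:curv} hold with $[0,\infty)\times B$ in place of $\R\times\Sigma$.
\end{theorem}

The method also counts ends. For earlier results of this type see Cai \cite{Cai91}, Lam \cite{Lam10}, and, for $\gamma<4/(n-1)$, Hong--Wang \cite{HW26}.

\begin{theorem}[Finitely many ends of infinite volume]\label{thm:finite}
Let $(M^n,g)$ be complete and without boundary. Suppose that $Q_\beta\geq0$ on $C_c^\infty(M\setminus K_0)$ for some compact set $K_0$. Then the number of infinite volume components of $M\setminus K$ is bounded independently of the compact set $K$.
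\end{theorem}

Our main application is to minimal hypersurfaces $M^n\to\R^{n+1}$, with second fundamental form $A$. Such a hypersurface is \emph{$\delta$-stable} if $\int|\nabla\varphi|^2\geq\delta\int|A|^2\varphi^2$ for all $\varphi\in C_c^\infty(M)$. The catenoid is $\frac{n-2}n$-stable \cite{TZ09}. Cheng and Zhou \cite{CZ09} proved that it is the only example with more than one end, under a growth condition on $|A|$, and asked whether that condition can be removed. Their question is recorded in \cite{CMMR25} and answered there for $n=3$; see also \cite{MP26}, and \cite{Ran26} for related results when $n=3,4$.

\begin{corollary}[Characterization of the catenoid]\label{cor:catenoid}
Let $M^n\to\R^{n+1}$, $n\geq3$, be a complete two-sided minimal immersion.
\begin{enumerate}
\item[(i)] If $M$ is $\frac{n-2}n$-stable, then it has one end or is a catenoid.
\item[(ii)] If $M$ is $\delta$-stable for some $\delta>\frac{n-2}n$, then it has one end.
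\item[(iii)] If $M$ is $\frac{n-2}n$-stable outside a compact set, then it has finitely many ends.
\end{enumerate}
\end{corollary}

\begin{remark}[Sharpness]\label{rem:sharp}
Theorems~\ref{thm:line} and~\ref{thm:ends} are new for $n\geq4$, and Section~\ref{sec:counter} shows that they are sharp there. Every model \eqref{eq:split}--\eqref{eq:curv} for which one integral in \eqref{eq:line} converges has small perturbations that keep $Q_\beta\geq0$ and a weighted line, but are not warped products. Infinite volume cannot be weakened, even at one of the two ends, to any prescribed slow decay of the volume at infinity. Theorem~\ref{thm:ends} also fails for every coefficient above $\beta$. We make no claim that the hypotheses of Corollary~\ref{cor:gamma} are optimal for a fixed $\gamma<\beta$.
\end{remark}

We now explain the proofs. The Laplacian of $\dhat(p,\cdot)$ at $x$ is at most a multiple of $1/\ell(p,x)$, where $\ell$ is the $\gstar$-length of a weighted minimizer from $p$ to $x$. In \cite{SWZ26}, completeness of $\gstar$ makes $\ell(p,\cdot)$ uniformly large as $p\to\infty$. We observe that it need only be large \emph{in measure}, along one sequence of points.

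To find such a sequence we use a Bishop inequality. The minimizers of bounded $\gstar$-length that leave $p$ in a cone of aperture $\varepsilon$ reach a set of weighted measure $O((\varepsilon u(p))^m)$. Applied at both endpoints, this confines the bad points $p$ to a set of finite volume. If the bad points fill the tail of a ray, it shows that many minimizers meet the ray at an angle at least of order $1/u$. The square of that angle is integrable in $\ghat$-arclength $\tau$, while $\int u^{-2}d\tau$ is exactly the $\gstar$-length of the ray.

These two arguments, Lemmas~\ref{lem:volume} and~\ref{lem:ray}, are the new ingredients. The pointwise Laplacian comparison and the Busemann scheme come from \cite{HW26,SWZ26,Wyl17}. The Bishop inequality is that of Wylie--Yeroshkin \cite{WY16}, and the equality analysis follows \cite{LW06,SWZ26}. We prove these in the form that we need.

Section~\ref{sec:distance} contains the comparison estimates, and Section~\ref{sec:busemann} constructs the harmonic functions and proves Theorem~\ref{thm:finite}. The splitting theorems are completed in Section~\ref{sec:rigidity}. Section~\ref{sec:counter} gives the counterexamples, and Section~\ref{sec:minimal} proves Corollary~\ref{cor:catenoid}.

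\section{Positive supersolutions and weighted distance}\label{sec:distance}

This section proves a Laplacian comparison and a volume comparison for $\dhat$, assuming completeness of neither $\ghat$ nor $\gstar$. Here and in Section~\ref{sec:busemann}, $(M,g)$ is complete with possibly empty boundary $B$, and $u$ is a supersolution of $L_\beta$.

Write $\mathcal L$, $\Lhat$, $\Lstar$ for length in $g$, $\ghat$, $\gstar$, and $s$, $\tau$, $s_*$ for the corresponding arclengths. Since $\beta+\theta=2$, we have $ds_*=u^{-2}d\tau$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \mathcal L(c)\leq\Lhat(c)^{\theta/2}\,\Lstar(c)^{\beta/2}.
\end{equation}
We use the measure
\[
 d\mu=u^{2\beta-2}\,dV_g=u^{-m-2}\,dV_{\ghat}.
\]
It is the volume measure of \cite{WY16} for our weight, and it also appears in \cite{AX24}. The distance $\dhat$ induces the topology of $M$ and is locally Lipschitz. As $\ghat$ is $C^{2,\alpha}$, its exponential map is $C^1$, and the Jacobi equation and variation formulas hold as usual.

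\subsection{The conformal tensor identity}

Put $w=\log u$ and $f=mw$. Since $(n-2)\beta=m$, the conformal change formulas read
\begin{align*}
 \Ric_{\ghat}&=\Ric_g-m\Hess w+m\beta\,dw^2-\beta(\Delta w+m|dw|^2)g,\\
 \Hess_{\ghat}f&=m\Hess w-2m\beta\,dw^2+m\beta|dw|^2g .
\end{align*}
Using $m\beta-m=\beta$, we obtain the identity of \cite[Section~2.1]{SWZ26}:
\[
 \Ric_{\ghat}+\Hess_{\ghat}f+\tfrac1m\,df^2
 =\Ric_g-\beta\frac{\Delta u}u\,g+\beta\bigl(|dw|^2g-dw^2\bigr)\geq0 .
\]
Let $c$ be a $\ghat$-geodesic, with primes denoting $d/d\tau$. Then $f''+(f')^2/m=mu''/u$, so
\begin{equation}\label{eq:key}
 \Ric_{\ghat}(c',c')\geq-m\,\frac{u''}u .
\end{equation}
We also record that
\begin{equation}\label{eq:laplace}
 \Delta_gF=u^{2\beta}\bigl(\Delta_{\ghat}F-\ghat(\widehat\nabla f,\widehat\nabla F)\bigr).
\end{equation}

\subsection{Distance comparison}

Let $r=\dhat(B,\cdot)$, with $r\equiv\infty$ if $B=\varnothing$. Consider the open set
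\[
 \mathcal O=\{(p,x):\dhat(p,x)<r(p)+r(x)\}.
\]
If $(p,x)\in\mathcal O$, then every $\dhat$-minimizing curve from $p$ to $x$ lies in the interior $\interior$ and is a $\ghat$-geodesic. For such pairs define
\[
 \ell(p,x)=\inf\{\Lstar(c): c\text{ is a $\dhat$-minimizing curve from $p$ to $x$}\},
\]
with $\inf\varnothing=\infty$. Put $\ell=\infty$ outside $\mathcal O$. Then $\ell$ is symmetric and $\ell\geq d_{\gstar}$.

By \eqref{eq:holder}, minimizers with convergent endpoints and bounded $\gstar$-length have bounded $g$-length. Since $g$ is complete, they subconverge to a minimizer, and $\gstar$-length is lower semicontinuous in the limit. Thus $\ell$ is lower semicontinuous on $\mathcal O$, and the infimum is attained when finite. In particular $\ell$ is a Borel function.

\begin{lemma}[Finite segments]\label{lem:segment}
\leavevmode
\begin{enumerate}
\item[(a)] Let $c\subset\interior$ be a $\dhat$-minimizer from $p$ to $x\neq p$. Then $\dhat(p,\cdot)$ has a $C^2$ upper support $F$ at $x$ with $\Delta F(x)\leq m\,u(x)^{2\beta-2}/\Lstar(c)$.
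\item[(b)] Suppose that $q_B\leq0$ and that a curve $c$ from $B$ to $x\in\interior$ realizes $r(x)$. Then $r$ has a $C^2$ upper support $F$ at $x$ with $\Delta F(x)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $c$ by $\tau\in[0,l]$, and let $E_1,\dots,E_m$ be a $\ghat$-parallel orthonormal frame normal to $c$. In case (b), $c$ leaves $B$ orthogonally and does not return to it. Take a function $\xi$ with $\xi(l)=1$, and with $\xi(0)=0$ in case (a).

For small $z\in\R^n$, exponentiate the field $\sum_{i\leq m}z_i\xi E_i+z_n(\tau/l)c'$ in a smooth auxiliary metric, chosen to be a product near $c(0)$ in case (b). The resulting curves start at $p$, respectively on $B$, and their endpoints parametrize a neighborhood of $x$. Their $\ghat$-length, as a function of the endpoint, is a $C^2$ upper support $F$. The first and second variation formulas give $\widehat\nabla F(x)=c'(l)$ and
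\[
 \Delta_{\ghat}F(x)=\int_0^l\bigl(m(\xi')^2-\Ric_{\ghat}(c',c')\xi^2\bigr)d\tau+\xi(0)^2\widehat H .
\]
Here $\widehat H=u^{-\beta}(H+m\beta\,\nu(\log u))$ at $c(0)$, and the last term is absent in case (a).

Write $\xi=u\chi$. Then $(\xi')^2+\xi^2u''/u=u^2(\chi')^2+(uu'\chi^2)'$, so \eqref{eq:key} and \eqref{eq:laplace} give
\[
 u(x)^{-2\beta}\Delta F(x)\leq m\int_0^lu^2(\chi')^2\,d\tau+\xi(0)^2\,(u^{-\beta}q_B)(c(0)).
\]
In case (a) take $\chi=s_*/(u(x)\Lstar(c))$, for which the integral equals $u(x)^{-2}/\Lstar(c)$. In case (b) take $\chi=1/u(x)$.
\end{proof}

\begin{lemma}[Laplacian comparison]\label{lem:laplace}
For $p\in\interior$, the inequality
\begin{equation}\label{eq:comparison}
 \Delta\dhat(p,\cdot)\leq\frac{m\,u^{2\beta-2}}{\ell(p,\cdot)}
\end{equation}
holds in distributions on $\{x\neq p:(p,x)\in\mathcal O\}$. If $B\neq\varnothing$ and $q_B\leq0$, then $\Delta r\leq0$ in distributions on $\interior$.
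\end{lemma}

\begin{proof}
Let $Z=\{p\}$ or $Z=B$, and fix $x$ in the relevant open set. If $\dhat(x,Z)$ is attained, Lemma~\ref{lem:segment} gives an upper support at $x$ with the required bound.

Otherwise take curves $c_k$ of unit $g$-speed from $x$ to $Z$ with $\Lhat(c_k)\to\dhat(x,Z)$. Their $g$-lengths tend to infinity, since a bounded subsequence would produce a minimizer. A subsequence therefore converges locally uniformly to a $1$-Lipschitz curve $\eta:[0,\infty)\to M$. For each $s$,
\begin{align*}
 \dhat(x,Z)&\leq\dhat(x,\eta(s))+\dhat(\eta(s),Z)
 \leq\int_0^su(\eta)^\beta+\dhat(\eta(s),Z)\\
 &=\lim_k\bigl(\Lhat(c_k|_{[0,s]})+\dhat(c_k(s),Z)\bigr)\leq\dhat(x,Z).
\end{align*}
Equality holds throughout. Hence $\eta$ has unit $g$-speed, its subarcs minimize $\dhat$, and $\Lhat(\eta)\leq\dhat(x,Z)$. The curve $\eta$ misses $B$. For $Z=B$ this is because $r(\eta(s))$ is strictly decreasing, and for $Z=\{p\}$ it is because $(p,x)\in\mathcal O$.

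Since $\eta$ has infinite $g$-length, \eqref{eq:holder} forces $\Lstar(\eta)=\infty$. The function $\dhat(\eta(s),\cdot)+\dhat(\eta(s),Z)$ touches $\dhat(\cdot,Z)$ from above at $x$. By Lemma~\ref{lem:segment}(a), letting $s\to\infty$, we get upper supports at $x$ with Laplacian below any positive number.

Both inequalities thus hold in the viscosity sense. A viscosity inequality $\Delta F\leq\psi$ with $F$ and $\psi$ continuous holds in distributions \cite{Ish95}. The right side of \eqref{eq:comparison} is finite and upper semicontinuous, so it is locally a decreasing limit of continuous functions $\psi$. Monotone convergence finishes the proof.
\end{proof}

\subsection{Volume comparison}

The dependence on $u(p)$ in the next estimate is essential for what follows.

\begin{lemma}[Volume of a sector]\label{lem:sector}
Let $p\in\interior$ and $\Lambda>0$, and let $\Theta$ be a closed subset of the $\ghat$-unit sphere at $p$. Let $W$ be the set of endpoints of $\dhat$-minimizers in $\interior$ that leave $p$ with direction in $\Theta$ and have $\gstar$-length at most $\Lambda$. Then
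\[
 \mu(W)\leq\tfrac1n\,|\Theta|\,u(p)^m\Lambda^n .
\]
In particular, $\mu\{x:\ell(p,x)\leq\Lambda\}\leq\omega_nu(p)^m\Lambda^n$, where $\omega_n$ is the volume of the Euclidean unit ball.
\end{lemma}

\begin{proof}
In $\ghat$-polar coordinates at $p$, write $dV_{\ghat}=j^m\,d\tau\,d\omega$. Along the interior of a minimizer there are no conjugate points, so $j>0$, with $j(0)=0$ and $j'(0)=1$. The traced Jacobi equation and \eqref{eq:key} give
\[
 mj''\leq-\Ric_{\ghat}(c',c')\,j\leq m\frac{u''}u\,j .
\]
So $uj'-u'j$ is nonincreasing, with initial value $u(p)$. This says that $(j/u)'\leq u(p)u^{-2}$, and hence $j/u\leq u(p)s_*$. Therefore
\[
 d\mu=u^{-m-2}j^m\,d\tau\,d\omega=(j/u)^m\,ds_*\,d\omega\leq u(p)^ms_*^m\,ds_*\,d\omega .
\]
Integrate over $\omega\in\Theta$ and $s_*\leq\Lambda$, using the area formula for the exponential map.
\end{proof}

\section{Busemann functions and harmonicity}\label{sec:busemann}

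We now find sequences of points whose distance functions have subharmonic limits, and use them to construct harmonic functions. For a compact set $K$ and $\Lambda>0$, put
\[
 \mathcal N(p;K,\Lambda)=\mu\{x\in K:\ell(p,x)\leq\Lambda\}.
\]
Call a sequence $p_j\in\interior$ \emph{remote} if it leaves every compact set and $\mathcal N(p_j;K,\Lambda)\to0$ for all $K$ and $\Lambda$. Fix a compact exhaustion $K_j$ of $M$. Since $\mathcal N$ increases with $K$ and $\Lambda$, the sequence is remote if $p_j\notin K_j$ and $\mathcal N(p_j;K_j,j)<1/j$.

\begin{lemma}[Limits along remote sequences]\label{lem:limit}
Let $p_j$ be remote and $\lambda_j\in\R$, and suppose that $b_j=\lambda_j-\dhat(p_j,\cdot)$ converges locally uniformly to $b$. Then $|\nabla b|_g=u^\beta$ at each interior point where $b$ is differentiable. If $B=\varnothing$, then $b$ is subharmonic on $M$. If $B\neq\varnothing$ and $\lambda_j=r(p_j)$, then $b\leq r$, and $b$ is subharmonic on the open set $\{b+r>0\}\subset\interior$.
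\end{lemma}

\begin{proof}
Let $S_\varepsilon$ be a small $\dhat$-sphere about $x\in\interior$. For large $j$, every curve from $x$ to $p_j$ crosses it, so $\max_{S_\varepsilon}b_j=b_j(x)+\varepsilon$. The same identity holds for $b$. If $b$ is differentiable at $x$, letting $\varepsilon\to0$ gives $|\widehat\nabla b|_{\ghat}=1$, that is, $|\nabla b|_g=u^\beta$.

When $\lambda_j=r(p_j)$, the triangle inequality gives $b_j\leq r$, and $(p_j,x)\in\mathcal O$ exactly when $b_j(x)+r(x)>0$. So in either case let $\varphi\geq0$ be a test function with support $K$ in the stated open set. For large $j$ we have $\{p_j\}\times K\subset\mathcal O$. Also $p_j$ lies outside a fixed compact neighborhood of $K$, so $\ell(p_j,\cdot)\geq d_{\gstar}(p_j,K)\geq c>0$ on $K$. By Lemma~\ref{lem:laplace},
\[
 \int b_j\,\Delta\varphi\,dV_g\geq-m\int\frac{\varphi\,d\mu}{\ell(p_j,\cdot)}
 \geq-m\|\varphi\|_\infty\Bigl(\frac{\mathcal N(p_j;K,\Lambda)}c+\frac{\mu(K)}\Lambda\Bigr).
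\]
Let $j\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\begin{lemma}[Sets of infinite volume]\label{lem:volume}
Every Borel set $E\subset M$ with $\vol_g(E)=\infty$ contains a remote sequence.
\end{lemma}

\begin{proof}
Fix $K$, $\Lambda$ and $\varepsilon>0$, and let $G=\{p:\mathcal N(p;K,\Lambda)\geq\varepsilon\}$. We claim that $G$ has finite volume. Lemma~\ref{lem:sector} at a point $p\in G$ gives
\[
 \varepsilon\leq\omega_nu(p)^m\Lambda^n,
\]
so $u$ has a positive lower bound on $G$. Next use Fubini's theorem, the symmetry of $\ell$, and Lemma~\ref{lem:sector} at the points of $K$:
\[
 \varepsilon\,\mu(G)\leq\int_K\mu\{p:\ell(x,p)\leq\Lambda\}\,d\mu(x)
 \leq\omega_n\Lambda^n\int_Ku^m\,d\mu<\infty .
\]
Since $d\mu=u^{2\beta-2}dV_g$ and $\beta>1$, these two bounds prove the claim.

Let $G_j$ be the set obtained from $(K,\Lambda,\varepsilon)=(K_j,j,1/j)$. Then $B\cup K_j\cup G_j$ has finite volume, and we can choose $p_j\in E$ outside it.
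\end{proof}

\begin{lemma}[Rays of infinite $\gstar$-length]\label{lem:ray}
Let $\sigma$ be a weighted minimizing ray with $\sigma((0,\infty))\subset\interior$ and $\Lstar(\sigma)=\infty$. Then $\sigma(s_j)$ is remote for some sequence $s_j\to\infty$.
\end{lemma}

\begin{proof}
First, $\sigma$ is proper. If $\Lhat(\sigma)=\infty$, this holds because $\dhat(\sigma(0),\sigma(s))\to\infty$. If $\Lhat(\sigma)<\infty$, it holds because the subarcs of $g$-length one starting in a given compact set have weighted length bounded below.

Reparametrize $\sigma$ by $\tau\in[0,T)$, where $T\leq\infty$, and fix $K$ and $\Lambda$. The function
\[
 \Phi(\tau,x)=\tau-\dhat(\sigma(\tau),x)
\]
is Lipschitz and nondecreasing in $\tau$, and $|\Phi(\tau,x)|\leq\dhat(\sigma(0),x)$. By Fubini's theorem, for almost every $\tau$ the derivative $\partial_\tau\Phi(\tau,x)$ exists for almost every $x$, and
\begin{equation}\label{eq:excess}
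 e(\tau):=\int_K\partial_\tau\Phi(\tau,x)\,d\mu(x)
 \quad\text{satisfies}\quad
 \int_0^Te\,d\tau\leq2\int_K\dhat(\sigma(0),\cdot)\,d\mu<\infty .
\end{equation}

Fix such a $\tau>0$ with $p=\sigma(\tau)\notin K$. Let $x\in K$ be a point where the derivative exists and $\ell(p,x)\leq\Lambda$. Let $\omega$ be the initial $\ghat$-unit direction of a minimizer from $p$ to $x$ that realizes $\ell(p,x)$. The first variation formula gives
\[
 \dhat(\sigma(\tau+t),x)\leq\dhat(p,x)-t\,\ghat(\omega,\sigma')+o(|t|)
\]
for $t$ of both signs. Consequently
\begin{equation}\label{eq:angle}
 \partial_\tau\Phi(\tau,x)=1+\ghat(\omega,\sigma')=\tfrac12|\omega+\sigma'|_{\ghat}^2 .
\end{equation}

Let $\delta>0$. The cap $\Theta=\{\omega:|\omega+\sigma'|_{\ghat}\leq\delta/u(p)\}$ has area at most $C_n(\delta/u(p))^m$. By Lemma~\ref{lem:sector}, the points $x$ with $\omega\in\Theta$ lie in a set of measure at most $C_n\delta^m\Lambda^n$; the factors $u(p)^m$ cancel. At the remaining points, \eqref{eq:angle} gives $\partial_\tau\Phi\geq\delta^2/(2u(p)^2)$. Chebyshev's inequality now yields
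\begin{equation}\label{eq:N}
 \mathcal N(\sigma(\tau);K,\Lambda)\leq C_n\delta^m\Lambda^n+2\delta^{-2}\,u(\sigma(\tau))^2e(\tau).
\end{equation}

By hypothesis $\int_0^Tu(\sigma(\tau))^{-2}d\tau=\Lstar(\sigma)=\infty$. In view of \eqref{eq:excess}, the essential lower limit of $u^2e$ as $\tau\to T$ is therefore zero. Since $\delta$ is arbitrary, \eqref{eq:N} gives
\[
 \liminf_{\tau\to T}\mathcal N(\sigma(\tau);K,\Lambda)=0 .
\]
Apply this with $(K,\Lambda)=(K_j,j)$ to select the sequence.
\end{proof}

We record two elementary facts about the limits in Lemma~\ref{lem:limit}. The functions $b_j$ are $1$-Lipschitz for $\dhat$, so they subconverge as soon as they are bounded at one point.

First, suppose that $p_j^+$ and $p_j^-$ lie in different components of $M\setminus K$, with $K$ compact. Every curve between them meets $K$. So for all $x$,
\[
 \dhat(p_j^+,x)+\dhat(p_j^-,x)\geq\dhat(p_j^+,p_j^-)\geq\min_K\bigl(\dhat(p_j^+,\cdot)+\dhat(p_j^-,\cdot)\bigr).
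\]
Any corresponding limits $b^\pm$ therefore satisfy
\begin{equation}\label{eq:max}
 \sup_M(b^++b^-)=\max_K(b^++b^-).
\end{equation}

Second, suppose that $B$ is compact and nonempty. Fix $\delta>0$ so small that $\{r\leq\delta\}$ is compact, and put $\Gamma=\{r=\delta\}$. Let $p_j$ be remote and $\lambda_j=r(p_j)$. For large $j$ every curve from $B$ to $p_j$ crosses $\Gamma$, so $\max_\Gamma b_j=\delta$. Thus a subsequence converges, and its limit satisfies
\begin{equation}\label{eq:contact}
 b(y)=r(y)=\delta\quad\text{for some }y\in\Gamma .
\end{equation}

\begin{proposition}[Harmonic functions with prescribed gradient]\label{prop:harmonic}
In the setting of Theorem~\ref{thm:line}, \ref{thm:ends} or~\ref{thm:boundary}, with $u$ any supersolution in the second case, there is a smooth function $b$ on $M$ such that
\begin{equation}\label{eq:eikonal}
 \Delta b=0,\qquad|\nabla b|_g=u^\beta .
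\end{equation}
In Theorem~\ref{thm:line}, $\sigma$ is an integral curve of $\nabla b/|\nabla b|$. In Theorem~\ref{thm:boundary}, $b=r$, and $\nabla b=u^\beta\nu$ on $B$.
\end{proposition}

\begin{proof}
\emph{The boundaryless cases.} For Theorem~\ref{thm:line}, let $o=\sigma(0)$ and take remote sequences $p_j^\pm$ on the two halves of $\sigma$, by Lemma~\ref{lem:ray}. For Theorem~\ref{thm:ends}, fix any $o$ and take them in the two ends, by Lemma~\ref{lem:volume}. After passing to subsequences, $\dhat(p_j^\pm,o)-\dhat(p_j^\pm,\cdot)$ converge to functions $b^\pm$. These are subharmonic by Lemma~\ref{lem:limit}.

The sum $b^++b^-$ attains its maximum. For the line, this is because the triangle inequality gives $b^++b^-\leq0$, with equality at $o$. For the ends, it is \eqref{eq:max}. By the strong maximum principle the sum is constant. So $b=b^+$ is harmonic and smooth, and Lemma~\ref{lem:limit} gives its gradient norm. On the line we have $b(\sigma(t))=\int_0^tu(\sigma)^\beta ds$, which forces $\dot\sigma=\nabla b/|\nabla b|$.

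\emph{The boundary case.} Take a remote sequence from Lemma~\ref{lem:volume} in case (i), and from Lemma~\ref{lem:ray} in case (ii). Let $b\leq r$ be a subsequential limit of $r(p_j)-\dhat(p_j,\cdot)$. In case (ii) the limit exists because these functions vanish at $\sigma(0)$.

The set $\{b=r\}\cap\interior$ is closed in $\interior$. It is nonempty, by \eqref{eq:contact} in case (i), and because it contains $\sigma((0,\infty))$ in case (ii). It lies in $\{b+r>0\}$, where $b-r$ is subharmonic by Lemmas~\ref{lem:laplace} and~\ref{lem:limit}. The strong maximum principle shows that it is also open. Hence $b=r$ everywhere, and this function is harmonic in $\interior$.

It is locally Lipschitz and vanishes on $B$, so it is smooth up to $B$ by boundary regularity for the Dirichlet problem. Thus \eqref{eq:eikonal} extends to $B$. As $r\geq0$ and $r|_B=0$, we get $\nabla b=u^\beta\nu$ there.
\end{proof}

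\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Remove from $M$ the interior of a smooth compact domain that contains $K_0$ in its interior. Finitely many components remain. Each noncompact one, $M'$, is complete, has compact boundary $B$, and carries a supersolution, obtained by restriction from a component of $M\setminus K_0$. It suffices to bound the number of infinite volume components $E_1,\dots,E_k$ of $M'\setminus K$, for compact $K\subset M'$.

Work on $M'$, and fix $\delta$ and $\Gamma$ as in \eqref{eq:contact}. By Lemmas~\ref{lem:limit} and~\ref{lem:volume}, each $E_i$ gives a function $b^i\leq r$ that is subharmonic on $\{b^i+r>0\}$, and a point $y_i\in\Gamma$ with $b^i(y_i)=\delta$.

Suppose that $\dhat(y_1,y_2)\leq\delta$. Then $\psi=b^1+b^2$ satisfies $\psi(y_1)\geq\delta>0$, and it attains its maximum by \eqref{eq:max}. At any maximum point we have $b^i+r\geq\psi>0$ for $i=1,2$, so $\psi$ is subharmonic nearby. The set of maximum points is then open and closed, and $\psi$ is a positive constant. This contradicts $\psi\leq2r=0$ on $B$.

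The points $y_i$ are therefore $\delta$-separated in the compact set $\Gamma$. This bounds $k$ independently of $K$.
\end{proof}

\section{Equality, global flow, and curvature}\label{sec:rigidity}

It remains to pass from \eqref{eq:eikonal} to the warped product, as in \cite[Lemma~4.1]{LW06} and \cite[Section~4]{SWZ26}. No conformal completeness enters this step.

For $g=dt^2+a^2h$ the mixed Ricci terms vanish, and
\[
 \Ric_g(\partial_t,\partial_t)=-m\frac{a''}a,\qquad
 \Ric_g|_{T\Sigma}=\Ric_h-\bigl(aa''+(m-1)(a')^2\bigr)h .
\]
Also $u_0=a^{-(n-2)}$ satisfies $\beta\Delta u_0/u_0=-ma''/a$. Hence the inequality in \eqref{eq:curv} is equivalent to $\rho=\Ric_g(\partial_t,\partial_t)$, and it implies $L_\beta u_0=0$.

\begin{proposition}[The equality case]\label{prop:rigid}
Let $b$ be as in Proposition~\ref{prop:harmonic}. Then \eqref{eq:split} and \eqref{eq:curv} hold with $\partial_t=\nabla b/|\nabla b|$. When $B\neq\varnothing$, the base is $[0,\infty)$ and $\Sigma=B$.
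\end{proposition}

\begin{proof}
Put $v=|\nabla b|=u^\beta$ and $N=\nabla b/v$; in particular $u$ is smooth. We have $v\Delta v=\beta v^2\Delta u/u+|\nabla v|^2/m$, so the Bochner formula becomes
\[
 0=\Bigl(|\Hess b|^2-\frac nm|\nabla v|^2\Bigr)+v^2\Bigl(\Ric(N,N)-\beta\frac{\Delta u}u\Bigr).
\]
Let $\mathcal B$ be the restriction of $\Hess b$ to $N^\perp$, and let $z$ be the restriction of $dv=\Hess b(N,\cdot)$ to $N^\perp$. Since $\operatorname{tr}\mathcal B=-N(v)$, the first bracket equals
\[
 \Bigl|\mathcal B+\frac{N(v)}m\,g|_{N^\perp}\Bigr|^2+\frac{m-1}m|z|^2 .
\]
Both brackets are nonnegative, so both vanish. Therefore $\Ric(N,N)=\rho=\beta\Delta u/u$, and for $X\perp N$,
\begin{equation}\label{eq:umbilic}
 X(u)=0,\qquad\nabla_XN=-\frac{N(\log u)}{n-2}\,X .
\end{equation}

Let $\Sigma$ be a component of a level set of $b$, or a component of $B$ in the boundary case. It is a closed subset of $M$, so its induced metric $h$ is complete. The unit field $N$ has a flow $F(t,x)$ starting on $\Sigma$, defined for $t\in\R$. In the boundary case it is defined for $t\geq0$, because $b=r$ increases along it.

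The form $N^\flat=db/v$ is closed by \eqref{eq:umbilic}, so the flow preserves it and $F^*N^\flat=dt$. The slices $F(t,\Sigma)$ are thus connected and orthogonal to $N$. Hence $b\circ F$ and $u\circ F$ depend only on $t$. Integrating \eqref{eq:umbilic} gives $F^*g=dt^2+a^2h$ with $u\circ F=Ca^{-(n-2)}$.

Since $b\circ F$ is strictly increasing, $F$ is injective. It is thus an isometry from a complete manifold onto an open subset of $M$. A path of finite length cannot leave that subset, because its preimage would converge at the first exit time. So $F$ is onto. The formulas preceding the proposition give \eqref{eq:curv}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:line} and~\ref{thm:boundary}]
Apply Propositions~\ref{prop:harmonic} and~\ref{prop:rigid}, choosing $\Sigma$ through $\sigma(0)$ in the first case. Up to a constant factor, $\gstar=a^{2(n-3)}(dt^2+a^2h)$. Condition \eqref{eq:line} says that $a^{n-3}$ is nonintegrable at both ends of $\R$, so $\gstar$ is complete. In the boundary case, $q_B=ma'/a-\beta(n-2)a'/a=0$.
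\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
The same propositions give \eqref{eq:split} and \eqref{eq:curv} for every supersolution. In particular, every supersolution is a solution. The fiber is compact, since otherwise $\R\times\Sigma$ would have one end.

For positive functions $u_1,u_2$ we have
\begin{equation}\label{eq:mean}
 \frac{L_\beta\sqrt{u_1u_2}}{\sqrt{u_1u_2}}
 =\frac{L_\beta u_1}{2u_1}+\frac{L_\beta u_2}{2u_2}
 +\frac\beta4\Bigl|\nabla\log\frac{u_1}{u_2}\Bigr|^2 .
\end{equation}
If $u_1,u_2$ are supersolutions, so is $\sqrt{u_1u_2}$. The left side then vanishes, and $u_1/u_2$ is constant.

Finally, suppose that $G(t)=\int_t^\infty a^{n-3}$ is finite. With $u_0=a^{-(n-2)}$ we have $a^mu_0^2G'=-1$, so $\operatorname{div}(u_0^2\nabla G)=0$ and
\begin{equation}\label{eq:second}
 L_\beta(u_0G)=0 .
\end{equation}
This contradicts uniqueness. The same applies at $-\infty$, so $\gstar$ is complete.
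\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
For $u=v^{\gamma/\beta}$ we have $u^\beta=v^\gamma$, $u^{-\theta}=v^{-\gamma(n-3)/(n-1)}$, and
\begin{equation}\label{eq:power}
 \frac{L_\beta u}u=\frac{L_\gamma v}v+\gamma\Bigl(1-\frac\gamma\beta\Bigr)|\nabla\log v|^2 .
\end{equation}
So $u$ is a supersolution, and Theorem~\ref{thm:line} or~\ref{thm:ends} gives $L_\beta u=0$. Hence $v$ is constant. Then $a$ is constant and $\rho=0$.
\end{proof}

\section{Counterexamples and sharpness}\label{sec:counter}

This section proves the assertions of Remark~\ref{rem:sharp}. Each example is obtained by perturbing a metric where a supersolution is strict, a device also used in \cite{APX24,MP26}.

\begin{lemma}[Destroying the warped structure]\label{lem:perturb}
Let $u$ be a supersolution of $L_\gamma$ with $L_\gamma u(x)>0$. There are metrics $g'\geq g$, arbitrarily $C^2$-close to $g$ and equal to $g$ outside an arbitrarily small ball about $x$, such that $u$ is still a supersolution and no neighborhood of $x$ is a warped product over an interval.
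\end{lemma}

\begin{proof}
Algebraic curvature tensors in dimension $n$ form a space of dimension $D_n=n^2(n^2-1)/12$. At a point of a warped product, the curvature tensor is determined by $\partial_t$, by $a''/a$, and by its restriction to $\partial_t^\perp$. Such tensors depend on $n+D_{n-1}<D_n$ parameters, so they form a null set.

In normal coordinates $y$ at $x$, put
\[
 g'=g+\varepsilon\chi(y)\bigl(|y|^2\delta_{ij}+P_{ij}(y)\bigr)dy^idy^j .
\]
Here $\chi\geq0$ equals one near $x$ and is supported where $L_\gamma u>0$. The symmetric matrix $P$ has homogeneous quadratic entries, small enough that the bracket is nonnegative. For small $\varepsilon>0$, uniformly in $P$, the function $u$ remains a supersolution. The curvature of $g'$ at $x$ is a surjective affine function of $P$, so some admissible $P$ avoids the null set.
\end{proof}

\begin{proposition}[Models violating \eqref{eq:line} are not rigid]\label{prop:flexible}
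Let $g=dt^2+a^2h$ be a complete metric on $\R\times\Sigma$ obeying the inequality in \eqref{eq:curv}, and suppose that $G(t)=\int_t^\infty a^{n-3}<\infty$. Then any point is the center of a perturbation $g'$ as in Lemma~\ref{lem:perturb} for which
\[
 u=a^{-(n-2)}G^{1/2}
\]
is a supersolution of $L_\beta$. Every line $\R\times\{x_0\}$ that misses the perturbed ball is a weighted minimizing line for $(g',u)$.
\end{proposition}

\begin{proof}
By \eqref{eq:second} and \eqref{eq:mean}, we have $L_\beta u>0$ everywhere for $g$, so Lemma~\ref{lem:perturb} applies. Since $g'\geq g\geq dt^2$, every curve has weighted length at least the change of $\int_0^tu^\beta$ along it. The stated lines achieve equality.
\end{proof}

\begin{example}[Growth along the line]
Let $n\geq4$. Take $a=1$ for $t\leq-1$, and $a^{n-3}=1/(t\log^2t)$ for large $t$. Then $(a')^2-aa''$ is bounded, so a small round sphere serves as the fiber. On the lines of Proposition~\ref{prop:flexible}, the first integral in \eqref{eq:line} diverges, and $u^\theta\leq Ct\log^2t$ for large $t$. Yet the manifold does not split. By Theorem~\ref{thm:line}, the bound $u^\theta\leq Ct\log t$ would force a splitting.
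\end{example}

\begin{proposition}[No rate of volume decay suffices]\label{prop:decay}
Let $n\geq4$, and let $\Psi:[0,\infty)\to(0,\infty)$ decrease to zero. There is a complete metric on $\R\times S^{n-1}$ with $Q_\beta\geq0$ that is not a warped product over an interval, such that one end has infinite volume and the other end $E$ satisfies
\[
 \vol(E\setminus B_R(o))\geq\Psi(R)\quad\text{for all large }R .
\]
\end{proposition}

\begin{proof}
Fix a smooth $a_0>0$ equal to $1$ for $t\leq-1$ and to $e^{-t}$ for $t\geq0$. Fix $\phi\in C_c^\infty((-1,1))$ with $\phi\geq0$ and $\phi=1$ on $[-\frac12,\frac12]$. For numbers $R_k\geq k+1$ with $R_{k+1}\geq R_k+2$, put
\[
 a(t)=a_0(t)+\sum_{k\geq1}2^{-k}\phi\bigl(2^k(t-R_k)\bigr).
\]
On the $k$th bump we have $a\leq C2^{-k}$, $|a'|\leq C$ and $|a''|\leq C2^k$. Hence $(a')^2-aa''\leq\kappa$ on $\R$, for some $\kappa>0$ independent of the $R_k$. Let $h$ be round of curvature $\kappa$, so that the inequality in \eqref{eq:curv} holds. Since $n\geq4$, we have $\int_0^\infty a^{n-3}<\infty$. Apply Proposition~\ref{prop:flexible} at a point with $t<-2$.

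The negative end has infinite volume. The $k$th bump has volume at least $c2^{-nk}$, with $c>0$ independent of the $R_k$. Choose $R_k$ so large that $\Psi(R_k-1)\leq c2^{-n(k+1)}$, and take $o\in\{t=0\}$. If $R_k-1\leq R\leq R_{k+1}-1$, then the $(k+1)$st bump lies outside $B_R(o)$, and its volume is at least $\Psi(R)$.
\end{proof}

\begin{example}[Coefficients above $\beta$]
Take $a=\sqrt{1+t^2}$ and the unit sphere as fiber, as in \cite[Example~5.1]{SWZ26}. Both ends have infinite volume, and $u=a^{-(n-2)}$ solves $L_\beta u=0$. For $\gamma>\beta$, identity \eqref{eq:power} shows that $v=u^{\beta/\gamma}$ is a supersolution of $L_\gamma$, strict where $t\neq0$. Lemma~\ref{lem:perturb} then gives a metric with $Q_\gamma\geq0$ and two ends of infinite volume that is not a warped product over an interval.
\end{example}

\section{Minimal hypersurfaces and the catenoid}\label{sec:minimal}

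Ends of Euclidean minimal hypersurfaces have infinite volume, so the preceding results apply to them with no further assumption.

\begin{proof}[Proof of Corollary~\ref{cor:catenoid}]
By the monotonicity formula, intrinsic unit balls in $M$ have volume at least $\omega_n$. Hence every end has infinite volume; see \cite{CSZ97}. Since $\operatorname{tr}A=0$, the Gauss equation gives
\begin{equation}\label{eq:gauss}
 \Ric(V,V)=-|AV|^2\geq-\frac{n-1}n|A|^2\qquad(|V|=1).
\end{equation}
Equality holds only if $A$ has eigenvalue $-mk$ on $V$ and $k$ on $V^\perp$, for some $k\in\R$. By \eqref{eq:gauss}, $\delta$-stability on an open set implies $Q_\gamma\geq0$ there, with $\gamma=(n-1)/(n\delta)$. This equals $\beta$ when $\delta=(n-2)/n$.

Part (iii) now follows from Theorem~\ref{thm:finite}. In part (ii), two ends would give $\Ric\geq0$ by Corollary~\ref{cor:gamma}. Then $A=0$ and $M$ would be a hyperplane, which has one end.

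For part (i), suppose that $M$ has two ends. By \cite{FCS80} there is $u>0$ with $\Delta u+\frac{n-2}n|A|^2u=0$, and $u$ is a supersolution of $L_\beta$ by \eqref{eq:gauss}. Theorem~\ref{thm:ends} gives $g=dt^2+a^2h$ with compact fiber $\Sigma$. For $T=\partial_t$ it also gives
\[
 \Ric(T,T)=-m\frac{a''}a=\beta\frac{\Delta u}u=-\frac{n-1}n|A|^2 .
\]
So $AT=-mkT$ and $AY=kY$ for $Y\perp T$, where $k$ is smooth and $a''=mk^2a$. As $\Sigma$ is connected, $k$ depends only on $t$. The Codazzi equation $(\nabla_TA)Y=(\nabla_YA)T$ reads $k'=-nka'/a$. Thus $k=ca^{-n}$, and $c\neq0$ because $M$ is not a hyperplane.

Let $X$ be the immersion, $\nu$ its unit normal, and $D$ the Euclidean derivative. Then
\[
 D_TT=-mk\nu,\qquad D_T\nu=mkT,\qquad D_YT=\frac{a'}aY,\qquad D_Y\nu=-kY .
\]
Together with $(ka)'=-mka'$ and $a''=mk^2a$, these show that $e=kaT+a'\nu$ is a nonzero constant vector. Multiply $a$ by a constant, and rescale $h$ accordingly, so that $|e|=1$.

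The unit vector $Z=a'T-ka\nu$ is orthogonal to $e$, and it satisfies $D_TZ=0$ and $D_YZ=Y/a$. So $Z$ is a local isometry from $(\Sigma,h)$ to the unit sphere of $e^\perp$. It is an isometry, since $\Sigma$ is compact and $n\geq3$. Finally, $D_Y(X-aZ)=0$ and $D_T(X-aZ)=ka\,e$. Therefore
\[
 X(t,y)=X_0+a(t)Z(y)+\Bigl(\int_0^tka\Bigr)e .
\]
This is a complete nonflat minimal hypersurface of revolution, that is, a catenoid.
\end{proof}

\end{document}
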